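# Range Corrections to the Momentum Tail for Identical Bosons near Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-momentum tail of a Bose gas near unitarity is determined by the 2-body contact $C_2$ and the 3-body contact $C_3$. We extend this universal relation from zero range through second order in the range of the interaction. At first order in the effective range $r_e$, the 3-body contact enters with the same power $1/k^4$ as the 2-body contact, and with a universal logarithm of $k$. At second order, one additional 2-body constant is needed, which we calculate for van der Waals interactions. We estimate the effects on the contact densities that have been inferred for $^{85}$Rb atoms.

**Introduction.** When the scattering length $a$ is large, the correlations between atoms at short distances have the same form in every state. Tan showed that the momentum distribution then has a tail $C_2/k^4$ [1], a result that also follows from the operator product expansion (OPE) [2]. For identical bosons, the Efimov effect adds a log-periodic term proportional to $C_3/k^5$. It was found for an Efimov trimer by Castin and Werner [3] and for general states by Braaten, Kang, and Platter [4]. Smith, Braaten, Kang, and Platter [5] fitted these two terms to the JILA data on a unitary gas of $^{85}$Rb atoms [6]. They obtained contact densities $\alpha n^{4/3}$ and $\beta n^{5/3}$ with $\alpha=22(1)$ and $\beta=2.1(1)$.

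The zero-range tail has since been studied in the virial expansion [7] and for unequal masses and other dimensions [8]. However, the tail lies at the momenta most sensitive to the range: the fit of Ref. [5] extends to $kr_e\approx0.25$. Finite-range features have been seen in numerical momentum distributions of the quenched gas [9], and short-range factorization has been tested numerically in helium clusters [10].

Range corrections are understood analytically for other observables. For fermions with two spin states, the effective range changes the contact but not the form of the tail [11]. For bosons, it does not shift the Efimov spectrum at unitarity at first order [12], but it makes the Efimov parameter run logarithmically at finite $a$ [13]. It also changes the 2-body contact of a trimer [14]. To our knowledge, the range corrections to the 3-body term in the tail have not been calculated.

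In this Letter, we calculate them through second order. The derivation uses OPE matching and power counting, and it has the same status as that of the zero-range relation. We neglect inelastic collisions.

**Contacts at nonzero range.** We set $\hbar=m=1$, normalize $\int d^3k\,n(k)/(2\pi)^3$ to the number of atoms, and average over the direction of $\mathbf k$. Let $\ell$ be the range of the interaction. Let $Q$ be the largest momentum scale of the state, including $n^{1/3}$, $1/|a|$, and any thermal or binding momenta. We consider $Q\ll k\ll1/\ell$.

Let $u(r)/r$ be the zero-energy 2-body wavefunction at unitarity, with $u\to1$ at large $r$. It defines two constants:

$$r_e=2\int_0^\infty dr\,(1-u^2),\qquad \lambda=\int_0^\infty dr\,r\,(1-u).\tag{1}$$

The shallow Efimov trimers have energies $E_T=-\kappa^2$, with $\kappa\to\kappa_*e^{-j\pi/s_0}$ and $s_0=1.006238$. The 3-body contact is $C_3=-\frac12\kappa_*\,\partial E/\partial\kappa_*$.

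The definition of $C_2$ requires care, because tuning $a$ also shifts the 3-body parameter by a relative amount of order $\ell/a$. As shown below, the slopes of the shallow trimers at unitarity are

$$-8\pi\frac{dE_T}{d(1/a)}=53.0972\,\kappa+\big[\delta-L\,r_e\ln(\kappa/\kappa_*)\big]\kappa^2+O(\ell^2\kappa^3),\tag{2}$$

where $L=17.63$. The length $\delta$ is of order $\ell$ and depends on how $a$ is tuned. For any state, we define

$$C_2=-8\pi\frac{dE}{d(1/a)}-\delta\,C_3 ,\tag{3}$$

with derivatives taken at fixed entropy. This is the usual definition when $\ell\to0$.

Our main result is the universal relation

$$\boxed{\;k^4n(k)=(1-2\lambda k^2)\,C_2+\frac{C_3}{k}\Big[F_0+r_ek\,F_1+r_e^2k^2F_2+\lambda k^2F_\lambda\Big]+\dots\;}\tag{4}$$

With $\theta=2s_0\ln(k/\kappa_*)$, the coefficients are

$$\begin{aligned}
F_0&=89.26\,\sin(\theta-1.338),\\
F_1&=17.63\,\ln(k/\kappa_*)+8.94+33.9\,\sin(\theta-0.122),\\
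F_2&=8.65+6.87\,\sin(\theta+0.72),\\
F_\lambda&=-113\,\sin(\theta-1.18).
\end{aligned}\tag{5}$$

The omitted terms are of third order in $k\ell$ or are suppressed by further powers of $Q/k$.

The function $F_0$ is the known zero-range coefficient [3,4]. The $F_1$ term has no power of $1/k$ relative to $C_2$. Thus $k^4n(k)$ does not settle to a plateau as the $F_0$ term decays: it continues to oscillate, and its mean drifts logarithmically. No new contact appears at either order in the range.

**Three-atom wavefunction.** The coefficients in the OPE do not depend on the state. We can therefore determine them from a shallow trimer at unitarity with $\kappa\ll k$.

Let the three momenta $\mathbf k,\mathbf q,\mathbf p$ sum to zero, and define

$$\Delta=\kappa^2+\tfrac12(k^2+q^2+p^2),\qquad \gamma_k^2=\kappa^2+\tfrac34k^2 .$$

A pair whose spectator has momentum $k$ has internal energy $-\gamma_k^2$. Outside the range, the corresponding Faddeev component is $D(k)e^{-\gamma_kr}/4\pi r$, whose Fourier transform is $D(k)/\Delta$. Inside the range, the wavefunction differs from its exterior form by $D(k)(u-1)/4\pi r$, to leading order in $\gamma_k\ell$. The transform of this difference at low momentum is $-\lambda D(k)$. Hence

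$$\Psi=\Big(\frac1\Delta-\lambda\Big)S,\qquad S=D(k)+D(q)+D(p).\tag{6}$$

The effective range expansion requires the exterior wavefunction to be proportional to $1/r-\frac12r_e\gamma_k^2$ as $r\to0$, with corrections of order $\ell^3$. This gives the integral equation

$$\big(\gamma_k-\tfrac12r_e\gamma_k^2\big)D(k)=8\pi\int\!\frac{d^3q}{(2\pi)^3}\frac{D(q)}{\Delta}.\tag{7}$$

Through second order, the region $q\sim1/\ell$ adds only a $k$-independent term to the right side. That term is equivalent to a contact 3-body force, and its role is to fix $\kappa_*$ [15].

Following Ref. [16], we set $k=(2\kappa/\sqrt3)\sinh\xi$ and

$$D(k)=\frac{\sqrt3}{2}\,\frac{\mathcal A\,\phi(\xi)}{k\gamma_k},$$

with $\phi$ odd in $\xi$. Eq. (7) becomes

$$\big(1-\tfrac12r_e\kappa\cosh\xi\big)\phi(\xi)=\frac{4}{\sqrt3\,\pi}\int_{-\infty}^{\infty}\!d\xi'\,\ln\frac{2\cosh(\xi-\xi')+1}{2\cosh(\xi-\xi')-1}\,\phi(\xi').\tag{8}$$

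The operator on the right multiplies $e^{s\xi}$ by

$$I(s)=\frac{8\sin(\pi s/6)}{\sqrt3\,s\cos(\pi s/2)},\qquad I(\pm is_0)=1 .$$

For $1\le|\mathrm{Re}\,s|<3$ we define the integral by analytic continuation. This differs from a cutoff integral only by the $k$-independent term just described. The other roots of $I(s)=1$ have $|s|\ge4$ and do not enter at our order.

Define $b_0=1$ and $b_m=\frac{\sqrt3}{4}\,b_{m-1}/[1-I(m+is_0)]$, so that

$$b_1=0.20669+0.23715\,i,\qquad b_2=0.04381+0.06028\,i .$$

Iterating Eq. (8) once gives

$$\phi=\sin s_0\xi+\frac{2r_e\kappa}{\sqrt3}\Big[\mathrm{Re}\,b_1\cosh\xi\,\sin s_0\xi+\mathrm{Im}\,b_1\sinh\xi\,\cos s_0\xi\Big].\tag{9}$$

For $k\gg\kappa$, the solution through second order is, up to an overall sign,

$$D(k)=\frac{\mathcal A}{k^2}\,\mathrm{Im}\Big[x^{is_0}\big(1+b_1r_ek+b_2r_e^2k^2\big)\Big],\qquad x=\frac{\sqrt3\,k}{\kappa_*}.\tag{10}$$

We also need the normalization $\mathcal A$. Apart from the phase, the large-$k$ expansion of Eq. (9) contains only even powers of $\kappa$. The moments $\int d^3q\,q^{2j}D(q)$ could supply odd powers, but their finite parts vanish, because their integrands are even sums of exponentials in $\xi$. Matching to the region $q\sim1/\ell$ therefore produces no correction linear in $\kappa\ell$, either to the spectrum (in agreement with Ref. [12]) or to the ratio $\mathcal A^2/C_3$.

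Thus $C_3=\kappa^2$ and $\mathcal A^2=KC_3$, up to relative corrections of order $\kappa^2\ell^2$, and $K$ has its zero-range value. At zero range,

$$C_2=\frac{3}{\pi^2}\int_0^\infty\! dq\,q^2D^2=\frac{3\sqrt3}{8\pi}\,(1-\mathrm{sech}\,\pi s_0)\,\frac{\mathcal A^2}{\kappa}.$$

Equating this to the known value $53.0972\,\kappa$ [3] gives $K=280.555$.

**Matching.** Through second order in the range, the momentum distribution of the trimer is

$$n(k)=3\int\!\frac{d^3q}{(2\pi)^3}\left[\frac{S^2}{\Delta^2}-2\lambda\,\frac{S\,[D(q)+D(p)]}{\Delta}\right]-\frac{3r_e}{8\pi}D(k)^2 .\tag{11}$$

The last term comes from configurations in which the observed atom is the spectator of a pair inside the range. It is $3D(k)^2\int d^3r\,(u^2-1)/(4\pi r)^2$, evaluated using Eq. (1). The short-distance part of that pair also interferes with the regular part of $\Psi$. The regular part is proportional to $r_e$, so this interference is of order $\lambda r_e$ and can be dropped. This is why $D(k)$ is absent from the square bracket multiplying $\lambda$.

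The region where all three atoms are within the range contributes a term of order $\mathcal A\ell^3D(k)$. Its coefficient depends on the 3-body wavefunction in that region, so a new 3-body constant enters at third order.

We split the integral in Eq. (11) at a scale $\mu$ with $\kappa\ll\mu\ll k$. In the soft regions $q<\mu$ and $p<\mu$, we can set $\Delta=k^2$. Terms linear in the soft amplitude involve the moments that were shown above to have no finite part. The quadratic terms give $(1-2\lambda k^2)\,C_2^<(\mu)/k^4$, where

$$C_2^<(\mu)=\frac3{\pi^2}\int_0^\mu dq\,q^2D(q)^2=\frac{3\sqrt3\,K\kappa}{2\pi^2}\int_0^{\xi(\mu)}\!d\xi\,\frac{\phi^2}{\cosh\xi}.$$

We insert Eq. (9), use $\xi(\mu)\simeq\ln(\sqrt3\mu/\kappa)$, and use the finite part $\int_0^\infty d\xi\,\tanh\xi\,\sin2s_0\xi=\pi/(2\sinh\pi s_0)$. The result is

$$C_2^<(\mu)=53.0972\,\kappa+r_e\kappa^2\big[L\ln(\sqrt3\mu/\kappa)+L'\big]+\dots,\tag{12}$$

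where

$$L=\frac{3K\,\mathrm{Re}\,b_1}{\pi^2}=17.626,\qquad L'=\frac{3K\,\mathrm{Im}\,b_1}{2\pi\sinh\pi s_0}=2.697 .$$

The dots denote terms of order $\ell^2\kappa^3$ and terms that are powers or oscillating functions of $\mu$. The latter cancel against the lower endpoint of the hard integral.

By the Hellmann–Feynman theorem, $-8\pi\,dE_T/d(1/a)$ is $C_2^<(\mu)$ plus a contribution from $q>\mu$. That contribution is $\mathcal A^2$ times a factor independent of $\kappa$, which establishes Eq. (2). Combining Eqs. (2), (3), and (12) gives

$$C_2^<(\mu)=C_2+r_eC_3\big[L\ln(\sqrt3\mu/\kappa_*)+L'\big]+\dots\tag{13}$$

The coefficients no longer depend on which trimer was used, as the OPE requires.

**Universal coefficients.** In the hard region, we set $\kappa=0$ and use Eq. (10). For a product of amplitudes $k^{s-2}$ and $k^{s'-2}$, the first term in Eq. (11) gives $k^{s+s'-5}\mathcal N(s,s')$.

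Three ingredients determine $\mathcal N$:

- $\int d^3q\,(2\pi)^{-3}\Delta^{-2}=1/(8\pi\gamma_k)$.
- The angular average of $\Delta^{-2}$ is $1/(k^4+k^2q^2+q^4)$.
- $\int_0^\infty dq\,q^s/(1+q^2+q^4)=\pi f(s)/\sqrt3$, where $f(s)=\sin[\pi(1-s)/6]/\cos(\pi s/2)$.

They give

$$\mathcal N(s,s')=\frac{\sqrt3}{4\pi}\Big[1+4f(s)+4f(s')+4f(s+s'-2)\Big]+6W(s,s').\tag{14}$$

Analytic continuation of $f(s+s'-2)$ discards the endpoint terms at $q=\mu$. The function $W$ is the cross term between $D(q)$ and $D(p)$:

$$W(s,s')=\frac1{\pi^2}\iint_{|q-p|<1<q+p}dq\,dp\;\frac{q^{s-1}p^{s'-1}}{(1+q^2+p^2)^2}.$$

With $(q,p)=y^{-1/2}(\cos\vartheta,\sin\vartheta)$, its domain is $|y-1|<\sin2\vartheta$. Expanding in powers of $y-1$ and integrating term by term gives a series of Beta functions:

$$W=\frac1{4\pi^2}\sum_{j\ \mathrm{even}}\frac{2^jh_j}{j+1}\,\mathrm B\Big(\frac{s+j+1}2,\frac{s'+j+1}2\Big),\qquad \sum_jh_jt^j=\frac{(1+t)^{1-(s+s')/2}}{(1+t/2)^2}.\tag{15}$$

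The terms decrease at least as fast as $j^{-7/2+(s+s')/2}$. Table I was obtained by summing up to $j=24$ at most and estimating the remainder from this asymptotic form. The estimated error is about $10^{-4}$.

*Table I. Values of $6W$ and of $\mathcal N^\pm_{mm'}=\mathcal N(m+is_0,\,m'\pm is_0)$. The entry $\mathcal N^-_{10}$ is the finite part defined below.*

| $mm'$ | $6W^-$ | $\mathcal N^-$ | $6W^+$ | $\mathcal N^+$ |
|---|---|---|---|---|
| 00 | $0.1648$ | $0$ | $0.0975-0.2795i$ | $0.4090-0.4875i$ |
| 10 | $0.1362+0.0771i$ | $0.4373+0.1811i$ | $0.0968-0.1617i$ | $0.4602-0.3309i$ |
| 20 | $0.1243+0.1040i$ | $0.7865+0.3121i$ | $0.0906-0.1082i$ | $0.5147-0.1591i$ |
| 11 | $0.1307$ | $0.8057$ | $0.0966-0.0599i$ | $0.5334-0.1108i$ |

There is one singular case. At $s+s'=1+\epsilon$, we have $4f(\epsilon-1)=4\sqrt3/(\pi\epsilon)-\frac23+O(\epsilon)$, so

$$\mathcal N(1+\epsilon+is_0,-is_0)=\frac{3}{\pi^2\epsilon}+\mathcal N^-_{10}+O(\epsilon).$$

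The cutoff $q>\mu$ replaces $1/\epsilon$ by $\ln(k/\mu)$. This adds $L\,r_eC_3\ln(k/\mu)$ to $k^4n(k)$, which cancels the $\mu$ dependence of Eq. (13).

The remaining hard contribution to each function in Eq. (5) has the form $K\,[\,Y-\mathrm{Re}(Zx^{2is_0})\,]$. Squaring Eq. (10) and including the last term of Eq. (11), we find

$$\begin{aligned}
Y_0&=\tfrac12\mathcal N_{00}^-=0,\\
Z_0&=\tfrac12\mathcal N_{00}^+=0.2045-0.2438i,\\
Y_1&=\mathrm{Re}(b_1\mathcal N^-_{10})-\tfrac{3}{16\pi}=-0.01226,\\
Z_1&=b_1\mathcal N^+_{10}-\tfrac3{16\pi}=0.1139+0.0407i,\\
Y_2&=\mathrm{Re}(b_2\mathcal N^-_{20})+\tfrac12|b_1|^2\mathcal N^-_{11}-\tfrac3{8\pi}\mathrm{Re}\,b_1=0.0308,\\
Z_2&=b_2\mathcal N^+_{20}+\tfrac12b_1^2\mathcal N^+_{11}-\tfrac3{8\pi}b_1=0.0093+0.0226i .
\end{aligned}\tag{16}$$

The term proportional to $\lambda$ needs only the zero-range amplitude. Its parts containing $D(q)D(k)$ and $D(q)^2$ are integrals of the type in Eq. (7), and they are given by $I(s)$. Its cross term reduces to $W$ when we write $1/\Delta=\frac12(k^2+q^2+p^2)/\Delta^2$. This gives $Y_\lambda=-\mathcal M^-$ and $Z_\lambda=-\mathcal M^+$, where

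$$\mathcal M^\pm=\frac{3\sqrt3}{8\pi}\big[1+I(is_0\pm is_0-2)\big]+3\big[W(is_0,\pm is_0)+W(2+is_0,\pm is_0)+W(is_0,2\pm is_0)\big].\tag{17}$$

The values are $\mathcal M^-=0$ and $\mathcal M^+=0.3054-0.2634i$.

Finally, we use

$$-\mathrm{Re}(Zx^{2is_0})=|Z|\sin\big(\theta+\arg Z+s_0\ln3-\pi/2\big).$$

The constant in $F_1$ is $KY_1+L\ln\sqrt3+L'=8.94$. This completes the derivation of Eqs. (4) and (5).

Two published results provide checks.

1. At zero range, Eqs. (14) and (15) reproduce the amplitude $89.26$, the phase $-1.338$, and the absence of a nonoscillating $1/k^5$ term [3,4].
2. Ji, Braaten, Phillips, and Platter [13] found numerically that the Efimov parameter runs as $\kappa_*(Q/\kappa_*)^{-\gamma r_e/a}$ with $\gamma=0.351$. Their result implies the logarithm in Eq. (2), with $L=16\pi\gamma$. Our value is $L/16\pi=0.3507$.

**Momentum distributions.** At a broad Feshbach resonance, both constants in Eq. (1) are fixed by the van der Waals length $r_{\rm vdW}$. The zero-energy wavefunction at unitarity is

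$$u=\Gamma(\tfrac54)\sqrt{r/r_{\rm vdW}}\;J_{1/4}(2r_{\rm vdW}^2/r^2).$$

It gives the known value $r_e=2.79\,r_{\rm vdW}$ [17]. The Mellin transform of the Bessel function gives

$$\lambda=\frac{\sqrt\pi\,\Gamma(5/4)}{2\,\Gamma(7/4)}\,r_{\rm vdW}^2=0.874\,r_{\rm vdW}^2 .\tag{18}$$

For $^{85}$Rb, $r_{\rm vdW}=82.1\,a_0$ [18]. The denser JILA cloud has $k_F=(6\pi^2\langle n\rangle)^{1/3}=6.88/\mu{\rm m}$, so $k_Fr_e=0.083$. For a Thomas–Fermi profile, $C_2=0.250\,\alpha Nk_F$ and $C_3=0.0644\,\beta Nk_F^2$.

Table II shows the fitted curve of Ref. [5], which used $\kappa_*=37.5/\mu{\rm m}$, together with the range corrections for the same parameters. The first-order term lowers the tail by 3% to 12%. The second-order term is about ten times smaller, which indicates that the range expansion converges well in this interval.

*Table II. Contributions to $k^4n(k)/Nk_F$ for $\alpha=22$ and $\beta=2.1$.*

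| $k/k_F$ | 1.5 | 2.0 | 2.5 | 3.0 |
|---|---|---|---|---|
| zero range | 11.25 | 6.80 | 4.39 | 3.24 |
| first order | −0.31 | −0.42 | −0.43 | −0.39 |
| second order | −0.03 | −0.03 | −0.03 | −0.04 |

We have not refitted the data. To estimate the shifts in the contacts, we instead match Eq. (4) to the four zero-range entries of Table II by least squares. With $\kappa_*$ unchanged, this gives $\alpha\approx24$ and $\beta\approx2.1$. The shift in $\alpha$ exceeds the quoted fitting error.

The value of $\kappa_*$ used in Ref. [5] was inferred from the position $a_-$ of a loss resonance [19] through the zero-range relation $a_-\kappa_*=-1.508$. That relation has its own first-order correction [13]. A van der Waals model gives $a_-=-9.73\,r_{\rm vdW}$, close to the observed value, and a lowest trimer with binding momentum $0.226/r_{\rm vdW}=52/\mu{\rm m}$ [17]. Taking this as $\kappa_*$, the match gives $\alpha\approx12$ and $\beta\approx2.1$, with residuals of up to 13%. This value of $\alpha$ is close to the theoretical estimates 10.3 and 12 [20]. However, it lowers the curve predicted for the less dense cloud by about 30% at $1.5\,k_F$ and 7% at $3\,k_F$, which weakens the agreement found in Ref. [5].

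Thus $\beta$ is stable under range corrections, while $\alpha$ is uncertain by a factor of 2. These numbers are not a new measurement. Corrections in $k_F/k$ remain uncontrolled for $k\le3k_F$, and nonequilibrium effects may obscure the tail there [9].

**Other probes of the range corrections.** For a shallow Efimov trimer at unitarity, Eq. (4) has no adjustable parameters. One can choose $\kappa_*=\kappa$, and then $C_2=53.0972\,\kappa$ and $C_3=\kappa^2$. The relation can therefore be tested with the trimer wavefunction for any short-range potential.

A narrow Feshbach resonance offers a second test. In the two-channel model with zero-range coupling, $r_e=-2R_*$ and $\lambda=0$, where $R_*$ is the resonance length [16]. For $kR_*\ll1$, the logarithmic drift of $k^4n(k)$ then has the opposite sign from that at a broad resonance. In both cases its slope with respect to $\ln k$ is $17.63\,r_eC_3$, which provides a measure of the 3-body contact that does not depend on the Efimov phase.

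**References**

[1] S. Tan, Ann. Phys. **323**, 2952 and 2971 (2008).

[2] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[3] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).

[4] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011).

[5] D. H. Smith, E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **112**, 110402 (2014).

[6] P. Makotyn *et al.*, Nat. Phys. **10**, 116 (2014).

[7] M. Barth and J. Hofmann, arXiv:1506.06751.

[8] D. S. Rosa *et al.*, arXiv:2305.18064 and arXiv:2607.13769.

[9] J. van de Kraats, D. J. M. Ahmed-Braun, V. E. Colussi, and S. J. J. M. F. Kokkelmans, arXiv:2309.04587.

[10] B. Bazak, M. Valiente, and N. Barnea, arXiv:1901.11247.

[11] S. B. Emmons, D. Kang, and L. Platter, arXiv:1604.07509.

[12] L. Platter, C. Ji, and D. R. Phillips, Phys. Rev. A **79**, 022702 (2009).

[13] C. Ji, E. Braaten, D. R. Phillips, and L. Platter, arXiv:1506.02334; C. Ji, D. R. Phillips, and L. Platter, Ann. Phys. **327**, 1803 (2012).

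[14] A. Kievsky and M. Gattobigio, arXiv:1507.03402.

[15] P. F. Bedaque, H.-W. Hammer, and U. van Kolck, Nucl. Phys. A **646**, 444 (1999).

[16] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).

[17] J. Wang, J. P. D'Incao, B. D. Esry, and C. H. Greene, Phys. Rev. Lett. **108**, 263001 (2012).

[18] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[19] R. J. Wild *et al.*, Phys. Rev. Lett. **108**, 145305 (2012).

[20] J. M. Diederix, T. C. F. van Heijst, and H. T. C. Stoof, Phys. Rev. A **84**, 033618 (2011); A. G. Sykes *et al.*, Phys. Rev. A **89**, 021601(R) (2014).
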